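\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RNP}{{\rm RNP}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Radon-Nikod\'ym property and a compact test space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We construct a compact metric space $M$ such that
a Banach space fails the Radon-Nikod\'ym property if and only if it contains
a bilipschitz image of $M$. The distortion is bounded by an absolute
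constant. Thus the thick families of geodesics in Ostrovskii's
characterization, which have to depend on the Banach space, can be replaced
by one fixed metric space. This answers his question on the existence of a
test space for the Radon-Nikod\'ym property. The space $M$ is assembled from
compact spaces $M_m$ whose least distortion in an infinite-dimensional
Banach space has order $2^m$ if that space has the property, and order $1$
if it does not.

\section{Introduction}

A Banach space $X$ has the Radon-Nikod\'ym property (\RNP) if every
Lipschitz map from $[0,1]$ into $X$ is differentiable almost everywhere.
Many other forms of this property can be found in \cite{BL00,DU77}, and its
use in proving nonembeddability of metric spaces is illustrated by
\cite{CK09}.\medskip

In 2009 Johnson asked for a description of the \RNP\ in purely metric terms
\cite[Problem 1.1]{Tex09}. The models for such a description are the
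characterizations of superreflexivity by binary trees, due to Bourgain
\cite{Bou86}, and by diamond graphs, due to Johnson and Schechtman
\cite{JS09}. In both of them the metric spaces are fixed in advance.
Ostrovskii \cite[Section 1]{Ost14a} asked whether the \RNP\ has a test space
in the following sense.

\begin{definition}
A metric space $M$ is a {\it test space} for the \RNP\ if the Banach spaces
containing a bilipschitz image of $M$ are exactly those without the \RNP.
\end{definition}

We show that it does.

\begin{theorem}\label{T:Main}
There exist a compact metric space $M$ and an absolute constant $C$ such
that the following conditions are equivalent for every Banach space $X$:
\begin{itemize}
\item[{\rm (a)}] $X$ does not have the \RNP;
\item[{\rm (b)}] $M$ admits a bilipschitz embedding into $X$;
\item[{\rm (c)}] $M$ admits an embedding into $X$ with distortion at most $C$.
\end{itemize}
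\end{theorem}

The closest earlier results are two theorems of Ostrovskii. They concern
{\it thick} families of geodesics with common ends. Roughly, these are
families in which every member can be rerouted, by a definite total amount,
while any prescribed finite set of its points is kept.

\begin{theorem}[\cite{Ost14a,Ost14b}]\label{T:Thick}
Failure of the \RNP\ in a Banach space $X$ is equivalent to the presence in
$X$ of a bilipschitz image of a thick family of geodesics.
\end{theorem}

\begin{theorem}[\cite{Ost14a}]\label{T:NoThick}
No thick family of geodesics embeds bilipschitzly into all Banach spaces
without the \RNP.
\end{theorem}

So the metric space in Theorem \ref{T:Thick} necessarily varies with $X$.
The obstruction comes from the examples of Bourgain and Rosenthal
\cite{BR80}. The infinite diamond is a test space within the class of dual
Banach spaces \cite{Ost14a}, but not in general. Gartland \cite{Gar19}
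refined Theorem \ref{T:Thick} by finding in every non-\RNP\ space an inverse
limit of graphs to which the differentiation theory of \cite{CK09} applies;
this limit also depends on $X$. Basset, Lancien and Proch\'azka \cite{BLP26}
recently characterized ordinal tree indices by means of diamonds of
countable height and embeddings which are bilipschitz on distinguished pairs
of points.\medskip

Theorem \ref{T:Main} will be deduced from a quantitative dichotomy. We write
$c_X(M)$ for the infimum of the distortions of embeddings of $M$ into $X$.

\begin{theorem}\label{T:Gap}
There exist an absolute constant $C$ and compact metric spaces $M_m$,
$m=10,12,14,\dots$, such that for every infinite-dimensional Banach space $X$
\[
\begin{array}{ll}
c_X(M_m)\le C&\hbox{if $X$ does not have the \RNP,}\\[3pt]
C^{-1}2^m\le c_X(M_m)\le C2^m\quad&\hbox{if $X$ has the \RNP.}
\end{array}
\]
\end{theorem}

\begin{corollary}[of Theorems \ref{T:Main} and \ref{T:NoThick}]
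The \RNP\ has a countable test space, namely any countable dense subset of
$M$. The space $M$ contains no bilipschitz image of a thick family of
geodesics.
\end{corollary}

\begin{remark}
A test space cannot be both countable and complete, because such spaces
embed isometrically into spaces with the \RNP\ \cite[Theorem D]{AGPP22}. We
make no attempt to optimize $C$, and we do not know whether the distortion in
Theorem \ref{T:Main} can be brought close to $1$. The question in
\cite{Ost14a} on a test space for reflexivity is not addressed here.
\end{remark}

Banach spaces are real, $|\cdot|$ is the Euclidean norm on $\R^m$, and
$\Lip$ denotes the Lipschitz constant. Standard facts on the \RNP, as well as
Dvoretzky's theorem, can be found in \cite{BL00}.

\section{Proof of the main result}

Here is the idea. The space $M_m$ consists of sheets lying over subsets of
$[0,1]^m$. At each of infinitely many scales a sheet splits into sheets of
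$m$ levels. An embedding may keep a sheet of level $l$ flat, or let it zigzag
along the $l$-th coordinate. In a space with the \RNP\ there is a place where
all levels are nearly flat at once, and this costs a factor of order $2^m$.
For bounded distortion, however, it suffices that one level in each pair
$\{2j-1,2j\}$ zigzags. Without the \RNP, an odd coordinate can zigzag
infinitely often, but after each zigzag it has to wait for a number of scales
over which we have no control. The next even coordinate is started afresh at
that moment and covers the waiting time. This is a finite task, for which
nonreflexivity is enough.

The passage to midpoints in Lemma \ref{L:Slow} is borrowed from
\cite{Ost14b}. Lemma \ref{L:Fast} is a continuous version of the classical
construction of finite trees from James's sequences. Accumulating a stretching
factor through nested configurations is reminiscent of \cite{BK98}.\medskip

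\noindent{\bf Step 1. The spaces $M_m$.} Fix an even integer $m\ge10$ and
define $\theta_n$ and $r_n$ for $n\ge0$ by
\[
\theta_n=2^{-n}16^{-m},\qquad r_1=1,\qquad r_{n+1}=\theta_nr_n .
\]
For $n\ge1$, an {\it $n$-interval} is an interval
$[jr_n,(j+1)r_n]\subset[0,1]$ with integer $j$, and an {\it $n$-cube} is a
product of $m$ such intervals. If $I=[c,c+r_n]$ is an $n$-interval and
$b\in\{0,1\}$, let $I(b)$ be the $(n+1)$-interval with left end
$c+(\frac14+\frac b2)r_n$.

The elements of $S=\{1,\dots,2^m-1\}$ are called {\it letters}. We write a
letter in binary form, $q=\sum_{l=1}^mq_l2^{l-1}$, and define its {\it level}
as $\ell(q)=\min\{l:q_l=1\}$. The only letter of level $m$ is $p=2^{m-1}$.
For a finite or infinite word $\omega$, let $\omega|n$ be its initial segment
of length $n$.

To each word $\nu$ of length $n-1$ we assign a set
$A_\nu=\prod_{l=1}^mA^l_\nu$, where each $A_\nu^l$ is a union of
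$n$-intervals. We start with $A^l_\emptyset=[0,1]$ and put
\[
A^l_{\nu q}=
\begin{cases}
A^l_\nu&\hbox{if }l\le\ell(q),\\
\bigcup\{I(q_l): I\hbox{ is an $n$-interval in }A^l_\nu\}&\hbox{if }l>\ell(q).
\end{cases}
\]
For $\omega\in S^{\mathbb N}$ let $A^l_\omega=\bigcap_nA^l_{\omega|n}$ and
$A_\omega=\prod_lA^l_\omega$. We define
\[
M_m=\{(\omega,t):\ \omega\in S^{\mathbb N},\ t\in A_\omega\}
\]
and
\begin{equation}\label{E:rho}
\rho\big((\omega,t),(\omega',t')\big)=|t-t'|+4^{-m}r_n(\omega_n-\omega'_n)^2,
\end{equation}
where $n$ is the first index at which $\omega$ and $\omega'$ differ. The last
term is at most $r_n$, and it is omitted if $\omega=\omega'$. The function
$\rho$ does not satisfy the triangle inequality, so we put
\[
d_m(x,x')=\inf\Big\{\sum_{j=1}^N\rho(x_{j-1},x_j):\
N\ge1,\ x_j\in M_m,\ x_0=x,\ x_N=x'\Big\}.
\]
In Step 5 we shall see that $d_m$ is a metric, equivalent to $\rho$ with
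constants independent of $m$.\medskip

\noindent{\bf Step 2. Spaces with the \RNP.}

\begin{proposition}\label{P:Lower}
Suppose that $X$ has the \RNP\ and that $f:M_m\to X$ satisfies
$\rho(x,x')\le\|f(x)-f(x')\|\le L\rho(x,x')$ for all $x,x'$. Then
$L\ge2^{m-1}-1$.
\end{proposition}

\begin{proof}
We use the fact that a Lipschitz map from an open subset of $\R^i$ into a
space with the \RNP\ is Fr\'echet differentiable almost everywhere
\cite[Section 6.6]{BL00}.

For a finite word $\nu$ and $t\in A_\nu$ put
$f_\nu(t)=f(\nu ppp\dots,t)$. This makes sense since $A_{\nu p}=A_\nu$. Fix
$\ep\in(0,1)$. Let $\nu$ have length $n-1$ and let $\mathcal Q(\nu)$ be the
set of $n$-cubes contained in $A_\nu$. For
$Q=c+[0,r_n]^m\in\mathcal Q(\nu)$ and a letter $q$ put
\[
\Sigma(Q,q)=\Big\{c+r_n\tau:\ 0\le\tau_l\le\tfrac1\ep\hbox{ for }l\le\ell(q),
\quad \tau_l=\tfrac14+\tfrac{q_l}2\hbox{ for }l>\ell(q)\Big\}.
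\]
Call $Q$ {\it $q$-flat} (for $\nu$) if $\Sigma(Q,q)\subset A_{\nu q}$ and
$f_{\nu q}$ differs from an affine map by at most $\ep r_n$ on $\Sigma(Q,q)$.
Let $\beta(\nu,q)$ be the proportion of cubes in $\mathcal Q(\nu)$ which are
not $q$-flat.\medskip

\noindent{\it Claim 1. Let $\omega$ contain $q$ infinitely often, and let it
have only finitely many entries of level less than $i=\ell(q)$. Then
$\beta(\omega|(n-1),q)\to0$ as $n\to\infty$ through the indices with
$\omega_n=q$.}\medskip

Independently for each $l$, choose random intervals
$[0,1]=I^l_1\supset I^l_2\supset\cdots$, where $I^l_{n+1}$ is uniformly
distributed among the $(n+1)$-intervals in $I^l_n\cap A^l_{\omega|n}$. The
number of options does not depend on $I_n^l$. Hence $Q_n=\prod_lI^l_n$ is
uniformly distributed on $\mathcal Q(\omega|(n-1))$. The cubes $Q_n$ shrink
to a point $(u,v)\in A_\omega$, where $u\in\R^i$ and $v\in\R^{m-i}$. For
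$l\le i$ the sets $A^l_{\omega|n}$ stabilize. So
$A'=\prod_{l\le i}A^l_\omega$ is a finite union of cubes, and $u$ is
uniformly distributed on it.

Condition on the choices made for $l>i$; this fixes $v$. Almost surely $u$
is an interior point of $A'$ at which the Lipschitz map
$x\mapsto f(\omega,(x,v))$ is differentiable. Suppose that this is the case.
If $\omega_n=q$, then $\Sigma(Q_n,q)=B_n\times\{v_n\}$, where $B_n$ is a cube
of side $r_n/\ep$ containing $u$, and the coordinates of $v_n$ are the left
ends of the intervals $I^l_{n+1}$, $l>i$. For large $n$ we have
$B_n\subset A'$. Therefore $\Sigma(Q_n,q)\subset A_{\omega|n}$, and by
\eqref{E:rho}
\[
\|f_{\omega|n}(x,v_n)-f(\omega,(x,v))\|\le L(\sqrt m+1)r_{n+1}=o(r_n)
\qquad(x\in B_n).
\]
By differentiability, $f(\omega,(\cdot,v))$ is within $o(r_n)$ of an affine
map on $B_n$. Thus $Q_n$ is $q$-flat for all large $n$ with $\omega_n=q$.
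Claim 1 follows by bounded convergence, applied first under the conditioning
and then to the conditional probabilities.\medskip

List the letters as $q^1,\dots,q^{2^m-1}$ so that their levels do not
increase.\medskip

\noindent{\it Claim 2. For each $j$, every finite word can be extended, using
only the letters $q^1,\dots,q^j$, to a finite word $\nu$ with
$\beta(\nu,q^h)<2^{-m}$ for all $h\le j$.}\medskip

For $j=0$ there is nothing to prove. Assume the claim for $j-1$. Extend the
given word as in the claim for $j-1$, append $q^j$, and repeat these two
operations indefinitely. All added letters have level at least $\ell(q^j)$,
so Claim 1 applies to the resulting infinite word and to $q^j$. Hence the
word obtained just before a sufficiently late appending of $q^j$ has the
required property.\medskip

By Claim 2 with $j=2^m-1$, there are a word $\nu$, of length $n-1$ say, and a
cube $Q\in\mathcal Q(\nu)$ which is $q$-flat for all letters $q$. Note that
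$\Sigma(Q,q)\subset\Sigma(Q,p)$. The map $h_q=f_{\nu q}-f_{\nu p}$ on
$\Sigma(Q,q)$ has norm at most $Lr_n$. It is within $2\ep r_n$ of an affine
map, whose norm on $\Sigma(Q,q)$ is then at most $(L+2)r_n$. The set
$\Sigma_q=\Sigma(Q,q)\cap Q$ is a homothetic copy of $\Sigma(Q,q)$ with ratio
$\ep$. So the oscillation of the affine map on $\Sigma_q$ is at most
$2\ep(L+2)r_n$, and
\begin{equation}\label{E:osc}
\|h_q(t)-h_q(t')\|\le(2L+8)\ep r_n\qquad(t,t'\in\Sigma_q).
\end{equation}

Of two consecutive letters, one has level $1$ and the other has a level
$i\ge2$, and their digits with indices greater than $i$ coincide. Hence we
can pick points $t^q\in\Sigma_q\cap\Sigma_{q+1}$ for $q=1,\dots,p-1$. By
\eqref{E:rho},
\[
\|h_q(t^q)-h_{q+1}(t^q)\|\le L4^{-m}r_n,\qquad
\|h_1(t^1)\|\ge4^{-m}r_n(p-1)^2 .
\]
Since $h_p=0$, these inequalities and \eqref{E:osc} give
\[
4^{-m}(p-1)^2\le(p-1)\big(L4^{-m}+(2L+8)\ep\big).
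\]
Letting $\ep\to0$ we get $L\ge p-1$.
\end{proof}

\noindent{\bf Step 3. Zigzags.} Fix a $1$-periodic $C^1$ function
$z:\R\to[0,1]$ such that
\[
z=0\hbox{ on }[\tfrac18,\tfrac38],\qquad z=1\hbox{ on }[\tfrac58,\tfrac78],
\qquad|z'|\le8,\qquad\Lip(z')\le64 .
\]
(Let the graph of $|z'|$ over $[\frac38,\frac58]$ and over
$[\frac78,\frac98]$ be a symmetric tent of height $8$.) For a letter $q$ and
$0\le l\le m$, the number $q/2^l$ lies halfway between two integers exactly
when $l=\ell(q)$. We round it, using $z$ to resolve the tie:
\[
a_l(q,s)=
\begin{cases}
\hbox{the integer nearest to }q/2^l&\hbox{if }l\ne\ell(q),\\
\lfloor q/2^l\rfloor+z(s)&\hbox{if }l=\ell(q).
\end{cases}
\]
Then $0\le a_l\le2^{m-l}$ and $|a_l-q/2^l|\le\frac12$. Since $a_0$ does not
depend on $s$, in formulas involving a point $\tau\in\R^m$ the value of
$\tau_0$ is immaterial.

\begin{lemma}\label{L:Round}
Let $q,q'$ be letters with $k=|q-q'|>0$. Let $\tau\in\R^m$ satisfy
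$z(\tau_l)=q_l$ for $l>\ell(q)$ and $z(\tau_l)=q'_l$ for $l>\ell(q')$. Put
$\Delta_l=|a_l(q,\tau_l)-a_l(q',\tau_l)|$. Then
\[
\sum_{l=0}^m4^l\Delta_l\le8k^2,\qquad\hbox{and}\qquad
4^l\Delta_l\ge\frac{k^2}{16}\quad\hbox{whenever }\frac k8<2^l\le k .
\]
\end{lemma}

\begin{proof}
Assume that $i=\ell(q)\ge\ell(q')$. The digits of $q$ and $q'$ with indices
greater than $i$ coincide. As $q\ne q'$, it follows that $\ell(q')<i$ and
$k<2^{i-1}$. For $l\ge i$ we have
\[
a_l(q,\tau_l)=\lfloor q/2^l\rfloor+z(\tau_l)
=\lfloor q'/2^l\rfloor+z(\tau_l)=a_l(q',\tau_l),
\]
so $\Delta_l=0$. For $l<i$ the number $a_l(q,\tau_l)=q/2^l$ is an integer.
Hence $|\Delta_l-k/2^l|\le\frac12$, and $\Delta_l=0$ if $2^l>2k$.
Consequently the sum is at most
$\sum_{2^l\le2k}4^l\cdot2k/2^l\le8k^2$. If $k/8<2^l\le k$, then $l<i$ and
$4^l\Delta_l\ge4^l\cdot k/2^{l+1}\ge k^2/16$.
\end{proof}

A {\it state} in a Banach space $Z$ is a pair $(y,w)$ of Lipschitz maps from
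$[0,1]$ into a finite-dimensional subspace of $Z$ such that
\[
\|y(s)\|\le8,\qquad\tfrac1{18}\le\|w(s)\|\le1\qquad(s\in[0,1]).
\]
We think of $y$ as the derivative of a curve. Adding $r_nz(s/r_n)w(s)$ to the
curve changes this derivative, up to a small error, into
$y(s)+z'(s/r_n)w(s)$. The next two lemmas allow us to repeat this operation.
The first allows infinitely many repetitions but gives no bound for
$\Lip(w)$. The second gives a bound but allows only finitely many.

\begin{lemma}\label{L:Slow}
If $Z$ does not have the \RNP, there is a nonempty set $\mathcal P(Z)$ of
states in $Z$ with the following property. For every $(y,w)\in\mathcal P(Z)$
and $n\ge1$ there is $(\widetilde y,\widetilde w)\in\mathcal P(Z)$ such that
the function
\[
E(s)=\int_0^s\big(\widetilde y(\sigma)-y(\sigma)-z'(\sigma/r_n)w(\sigma)\big)\,d\sigma
\]
satisfies $\|E(s)\|\le r_{n+1}$ for all $s\in[0,1]$.
\end{lemma}

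\begin{proof}
Schachermayer, Sersouri and Werner \cite{SSW89} proved that, for each
$\delta>0$, a space without the \RNP\ contains a convex set of diameter $1$
all of whose slices have diameter greater than $1-\delta$. Let $K\subset Z$ be
such a set for $\delta=\frac13$, translated so that $0\in K$. Let
$\mathcal P(Z)$ consist of the states with $y(s)/8\pm w(s)\in K$ for all $s$.
For such a state, $\frac18(y(s)+z'(s/r_n)w(s))\in K$ by convexity. So it
suffices to prove the following: for every continuous $x:[0,1]\to K$ and
every $\ep>0$ there is $(8u,w)\in\mathcal P(Z)$ with
$\|\int_0^s(u-x)\|\le4\ep$ for all $s$.

By the Hahn--Banach theorem, each $v\in K$ lies in the closed convex hull of
$\{v'\in K:\|v'-v\|\ge\frac13\}$. Passing to the midpoints $(v+v')/2$, we see
that $v$ is within $\ep$ of a convex combination of points $u_j$ for which
there are vectors $w_j$ with
\[
u_j\pm w_j\in K,\qquad\tfrac16\le\|w_j\|\le\tfrac12 .
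\]
Split $[0,1]$ into intervals of length at most $\ep$, on each of which $x$
stays within $\ep$ of some $v\in K$. Subdivide each interval in proportion to
the coefficients of the corresponding convex combination, and put
$(u,w)=(u_j,w_j)$ on the pieces. The resulting step functions satisfy
$\|\int_0^s(u-x)\|\le3\ep$.

Going from left to right, change the signs of the values of $w$ so that, for
any two consecutive values $w_-,w_+$, a norming functional of $w_-$ is
nonnegative at $w_+$. If $\xi=(1-\lambda)w_-+\lambda w_+$ with
$0\le\lambda\le1$, then $(1-\lambda)\|w_-\|\le\|\xi\|$, and hence
$\lambda\|w_+\|\le2\|\xi\|$. Adding these inequalities gives
$\|\xi\|\ge\frac1{18}$. Finally, replace the jumps of $(u,w)$ by linear
interpolation on disjoint intervals of total length at most $\ep$. This
preserves the inclusions $u\pm w\in K$ and changes the integrals by at most
$\ep$.
\end{proof}

\begin{lemma}\label{L:Fast}
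Let $Z$ be nonreflexive and $N\ge1$. There is a state $(y^0,w^0)$ in $Z$,
with $w^0$ constant, which has the following property. For any
$1\le n_1<n_2<\dots<n_N$ there are states $(y^j,w^j)$, $1\le j\le N$, the
$j$-th of them depending only on $n_1,\dots,n_j$, such that
\[
y^j(s)=y^{j-1}(s)+z'(s/r_{n_j})w^{j-1}(s),\qquad\Lip(w^j)\le24/r_{n_j}.
\]
\end{lemma}

\begin{proof}
Let $J=2^{N+2}$. By James's theorem \cite{Jam64} there are $v_1,\dots,v_J$ in
the unit ball of $Z$ and $v_1^*,\dots,v_J^*$ in the unit ball of $Z^*$ such
that $v_b^*(v_a)=\frac12$ for $b\le a$ and $v_b^*(v_a)=0$ for $b>a$. For a
function $g$ on $[0,1]$ put
\[
Ug=\sum_{a=1}^J\Big(g\big(\tfrac aJ\big)-g\big(\tfrac{a-1}J\big)\Big)v_a .
\]
Then $\|Ug\|\le\Var g$, the total variation of $g$. For each $s\in[0,1]$
define functions on $[0,1]$ by
\[
\varphi^0_s(x)=x,\qquad\psi^j_s=\varphi^j_s(1-\varphi^j_s),\qquad
\varphi^j_s=\varphi^{j-1}_s+\tfrac18z'(s/r_{n_j})\psi^{j-1}_s .
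\]
If $|\zeta|\le1$, then $x\mapsto x+\zeta x(1-x)$ is an increasing
$2$-Lipschitz bijection of $[0,1]$. So $\varphi^j_s$ is an increasing
$2^j$-Lipschitz bijection of $[0,1]$. In particular $\Var\varphi^j_s=1$ and
$\Var\psi^j_s=\frac12$.

Put $y^j(s)=8U\varphi^j_s$ and $w^j(s)=U\psi^j_s$. The recurrence and the
upper bounds for the norms are immediate. By the choice of $J$ there is
$b<J$ with $\varphi^j_s(b/J)\in[\frac14,\frac34]$, and then
\[
\|w^j(s)\|\ge|v^*_{b+1}(w^j(s))|=\tfrac12\psi^j_s(b/J)\ge\tfrac3{32}>\tfrac1{18}.
\]
The identity
$\psi^j_s-\psi^j_{s'}=(\varphi^j_s-\varphi^j_{s'})(1-\varphi^j_s-\varphi^j_{s'})$
shows that $\Var(\psi^j_s-\psi^j_{s'})\le3\Var(\varphi^j_s-\varphi^j_{s'})$.
Let $L_j$ be the Lipschitz constant of $s\mapsto\varphi^j_s$ with respect to
$\Var$. Then $L_0=0$ and $L_j\le4L_{j-1}+4/r_{n_j}$. Since
$r_{n+1}\le r_n/8$, induction gives $L_j\le8/r_{n_j}$, and
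$\Lip(w^j)\le3L_j\le24/r_{n_j}$.
\end{proof}

\noindent{\bf Step 4. Spaces without the \RNP.}

\begin{proposition}\label{P:Upper}
If $X$ does not have the \RNP, there is a map $\Phi:M_m\to X$ such that
\[
10^{-6}\rho(x,x')\le\|\Phi(x)-\Phi(x')\|\le10^3\rho(x,x')\qquad(x,x'\in M_m).
\]
\end{proposition}

\begin{proof}
Closed subspaces of finite codimension in $X$ do not have the \RNP, and in
particular they are nonreflexive. We also use Mazur's observation that for
each finite-dimensional $H\subset X$ there is a closed subspace $Z$ of finite
codimension such that
\begin{equation}\label{E:Mazur}
\|e\|\le2\|e+x\|\qquad(e\in H,\ x\in Z).
\end{equation}
By Dvoretzky's theorem there is a linear map $T:\R^m\to X$ with
$|t|\le\|Tt\|\le2|t|$. Choose $Z_0$ satisfying \eqref{E:Mazur} for
$H=T(\R^m)$, and a unit vector $w_0\in Z_0$. We regard $w_0$ as a constant
function.\medskip

\noindent{\it The construction.} By induction on the length, we attach to
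each finite word $\nu$ the following data:
\begin{itemize}
\item closed subspaces $Z_1\supset\dots\supset Z_m$ of finite codimension in
$Z_0$;
\item a state $(y_l,w_l)$ in $Z_l$ for each $l=1,\dots,m$;
\item Lipschitz maps $F_l$ from $A^l_\nu$ into finite-dimensional subspaces
of $Z_0$, $l=1,\dots,m$, and a vector $F_0\in Z_0$.
\end{itemize}
The dependence on $\nu$ is suppressed in this notation. At a word of length
$n-1$, an odd index $l$ is called {\it active} if
$\Lip(w_l)\le24/r_{n-1}$. An even index $l\ge2$ is active if $l-1$ is not.
The index $0$ is always active.

To {\it restart} an index $l\ge1$, once the subspaces and states with smaller
indices have been chosen, means the following. We choose
$Z_l\subset Z_{l-1}$ satisfying \eqref{E:Mazur}, where $H$ is the span of the
ranges of $w_0,\dots,w_{l-1}$. If $l$ is odd, we take any state in
$\mathcal P(Z_l)$. If $l$ is even, we choose $N$ with
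$\Lip(w_{l-1})\le24/r_{N-1}$ and take the initial state of Lemma
\ref{L:Fast} for $Z_l$ and $N$.

For the empty word we restart $1,\dots,m$ in this order, and put $F_0=0$ and
$F_l(s)=\int_0^sy_l$.

Suppose that the data for a word $\nu$ of length $n-1$ are given. Let $q$ be
a letter and $i=\ell(q)$. For $0\le l\le m$ and $s\in[0,1]$ put
\[
g_l(s)=
\begin{cases}
r_na_l(q,s/r_n)w_l(s)&\hbox{if $l$ is active at }\nu,\\
0&\hbox{otherwise.}
\end{cases}
\]
The data for $\nu q$, which we mark with a plus sign, are defined as follows.
\begin{enumerate}
\item If $l<i$, or if $l=i$ is not active, we keep the subspace and the state
and put $F_l^+=F_l+g_l$. This includes $l=0$.

\item If $l=i$ is active and even, we keep $Z_l$, pass to the next state of
Lemma \ref{L:Fast} with $n_j=n$, and put $F^+_l=F_l+g_l$.

\item If $l=i$ is active and odd, we keep $Z_l$, pass to the state
$(\widetilde y,\widetilde w)$ of Lemma \ref{L:Slow}, and put
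$F^+_l=F_l+g_l+E$ with $E$ as in that lemma.

\item After that, the indices $l>i$ are restarted in increasing order. For
such $l$, on each component $[c,c+r_{n+1}]$ of $A^l_{\nu q}$ we put
\[
F_l^+(s)=F_l(c)+g_l(c)+\int_c^sy^+_l .
\]
\end{enumerate}

Observe that whenever a state changes, all larger indices are restarted. This
has two consequences. First, between two restarts of an even index $l$ the
function $w_{l-1}$ stays the same. Hence $l$ can be active only while $n<N$,
where $N$ was chosen at its latest restart. So rule 2 is used fewer than $N$
times between restarts, and it can always be carried out. By Lemma
\ref{L:Fast} and the definition of activity, at a word of length $n-1$ we have
\begin{equation}\label{E:LipW}
\Lip(w_l)\le24/r_{n-1}\qquad\hbox{for every active }l .
\end{equation}
Second, at every word the subspaces $Z_l$ are nested, and $Z_l$ satisfies
\eqref{E:Mazur} for the current functions $w_0,\dots,w_{l-1}$. Thus each
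initial partial sum of $\sum_lc_lw_l(s_l)$ has at most twice the norm of the
whole sum, and each term has at most four times that norm. Therefore
\begin{equation}\label{E:Basic}
\Big\|\sum_{l=0}^mc_lw_l(s_l)\Big\|\ge\frac1{72}\max_l|c_l|
\qquad(c_l\in\R,\ s_l\in[0,1]).
\end{equation}

\noindent{\it Lipschitz estimates.} For active $l\ge1$, the derivative $g_l'$
is the sum of $r_na_lw_l'$ and, if $l=i$, of $z'(s/r_n)w_l$. By
\eqref{E:LipW} the first summand has norm at most
$e_n=24\cdot2^m\theta_{n-1}$, and $\sum_{n\ge1}e_n=48\cdot8^{-m}<1$. In rules
2 and 3 the second summand is accounted for by the change of $y_l$, and in
rule 4 we have $(F^+_l)'=y_l^+$. By induction, at each word $\nu$ of length
$n-1$,
\[
\|F_l'-y_l\|\le e_1+\dots+e_{n-1}\qquad\hbox{almost everywhere on }A^l_\nu .
\]
Hence $g_l$ is $9$-Lipschitz, and $F_l$ is $9$-Lipschitz on each component of
$A^l_\nu$. The latter is also true of $F_l+g_l$ when $l>i$. It follows that
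in all four cases
\[
\|F_l^+-F_l-g_l\|\le17r_{n+1}\quad\hbox{on }A^l_{\nu q}\quad(l\ge1),
\qquad F_0^+=F_0+g_0 .
\]
Regarding $F_0$ and $g_0$ as constant functions, define
\[
V_\nu(t)=\sum_{l=0}^m4^{l-m}F_l(t_l)\quad(t\in A_\nu),\qquad
G_{\nu,q}(t)=\sum_{l=0}^m4^{l-m}g_l(t_l)\quad(t\in[0,1]^m).
\]
Since $\sum_l4^{l-m}<\frac43$, the map $G_{\nu,q}$ is $12$-Lipschitz, and
$V_\nu$ is $12$-Lipschitz on each component of $A_\nu$. Moreover,
\[
\|G_{\nu,q}\|\le r_n\sum_{l=0}^m2^{l-m}\le2r_n,\qquad
\|V_{\nu q}-V_\nu-G_{\nu,q}\|\le23r_{n+1}\quad\hbox{on }A_{\nu q}.
\]
In particular $\|V_{\nu q}-V_\nu\|\le3r_n$. So for each infinite word
$\omega$ the limit $V_\omega=\lim_nV_{\omega|n}$ exists on $A_\omega$. If a
finite or infinite word $\sigma$ begins with $\nu q$, where $\nu$ has length
$n-1$, then on $A_\sigma$
\begin{equation}\label{E:Tail}
\|V_\sigma-V_\nu\|\le4r_n,\qquad\|V_\sigma-V_\nu-G_{\nu,q}\|\le27r_{n+1}.
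\end{equation}

We claim that $V_\sigma$ is $28$-Lipschitz on the whole of $A_\sigma$. It is
enough to consider finite $\sigma$ and points $t,t'$ in different components
of $A_\sigma$. Let $n$ be the least index for which they are in different
components of $A_{\sigma|n}$. In some coordinate they then belong to two
distinct intervals of the form $I(b)$ with the same $b$, so
$|t-t'|\ge r_n-r_{n+1}\ge r_n/2$. They lie in one component of
$A_{\sigma|(n-1)}$, and \eqref{E:Tail} gives
\[
\|V_\sigma(t)-V_\sigma(t')\|\le12|t-t'|+8r_n\le28|t-t'| .
\]

\noindent{\it The embedding.} Put $\Phi(\omega,t)=Tt+V_\omega(t)$. Let
$x=(\omega,t)$ and $x'=(\omega',t')$ be points of $M_m$, and write
\[
h=|t-t'|,\qquad V=V_\omega(t)-V_{\omega'}(t'),\qquad
\delta=\|\Phi(x)-\Phi(x')\|.
\]
Since $V\in Z_0$, the choice of $Z_0$ gives
\begin{equation}\label{E:Split}
h\le2\delta,\qquad\|V\|\le3\delta,\qquad\delta\le2h+\|V\| .
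\end{equation}
If $\omega=\omega'$, then $\|V\|\le28h$ and we are done. Otherwise $\omega$
and $\omega'$ begin with $\nu q$ and $\nu q'$, where $\nu$ has length $n-1$
and $k=|q-q'|>0$. Then $\rho(x,x')=h+D$, where $D=4^{-m}r_nk^2\le r_n$.

Suppose first that $h\ge r_n/16$. Then $D\le16h$, and \eqref{E:Tail} gives
$\|V\|\le28h+8r_n\le156h$. By \eqref{E:Split},
$\rho(x,x')/34\le\delta\le158\rho(x,x')$.

Now suppose that $h<r_n/16$, and put $\tau=t/r_n$. Since $t\in A_{\nu q}$, we
have $z(\tau_l)=q_l$ for $l>\ell(q)$. Since $t'\in A_{\nu q'}$, for
$l>\ell(q')$ the number $\tau_l$ is within $\frac1{16}+\theta_n<\frac18$ of
$\mathbb Z+\frac14+\frac{q'_l}2$, so $z(\tau_l)=q'_l$. Thus Lemma
\ref{L:Round} applies. The states and the active indices at $\nu$ do not
depend on the next letter. Hence
\[
W:=G_{\nu,q}(t)-G_{\nu,q'}(t)
=r_n\sum_{l\ \rm active}4^{l-m}\big(a_l(q,\tau_l)-a_l(q',\tau_l)\big)w_l(t_l).
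\]
Let $\lambda=\lfloor\log_2k\rfloor$. There is an active $l$ with
$\lambda-2\le l\le\lambda$. Indeed, if $\lambda\le2$ we take $l=0$; otherwise
$\{\lambda-2,\lambda-1,\lambda\}$ contains a pair $\{2j-1,2j\}$, one member
of which is active. For this $l$ we have $k/8<2^l\le k$. Lemma \ref{L:Round}
and \eqref{E:Basic} now give
\[
D/1152\le\|W\|\le8D .
\]
By \eqref{E:Tail} and the Lipschitz estimates for $V_\nu$ and $G_{\nu,q'}$,
\[
\|V-W\|\le40h+54r_{n+1}\le40h+27\cdot4^{-m}D\le40h+D/2304 .
\]
Together with \eqref{E:Split}, this yields $\delta\le42h+9D$ and
$D/2304\le\|V\|+40h\le83\delta$. Therefore
$10^{-6}\rho(x,x')\le\delta\le42\rho(x,x')$.
\end{proof}

\noindent{\bf Step 5. Completion of the proofs.}

\begin{proof}[Proof of Theorem \ref{T:Gap}]
Let $X$ be any space without the \RNP, for instance $c_0$, and let $\Phi$ be
as in Proposition \ref{P:Upper}. Summing the upper estimate along chains, we
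get $\|\Phi(x)-\Phi(x')\|\le10^3d_m(x,x')$. Since $d_m\le\rho$, it follows
that
\begin{equation}\label{E:Equiv}
10^{-9}\rho\le d_m\le\rho .
\end{equation}
So $d_m$ is a metric, and $\Phi$ has distortion at most $10^9$ with respect
to it. By \eqref{E:Equiv}, $d_m$ induces the product topology on $M_m$. As
$M_m$ is closed in $S^{\mathbb N}\times[0,1]^m$, it is compact.

If $X$ has the \RNP, then Proposition \ref{P:Lower} and \eqref{E:Equiv} give
\begin{equation}\label{E:LowerFinal}
c_X(M_m)\ge10^{-9}(2^{m-1}-1).
\end{equation}
For the matching upper bound put $\pi(\omega)=4^{-m}\sum_nr_n\omega_n$. If
$\omega$ and $\omega'$ first differ at $n$ and $k=|\omega_n-\omega'_n|$, then
\[
\tfrac12\,4^{-m}r_nk\le|\pi(\omega)-\pi(\omega')|\le\tfrac32\,4^{-m}r_nk .
\]
Since $k\le k^2\le2^mk$, the map $(\omega,t)\mapsto(t,\pi(\omega))$ embeds
$M_m$ into the Euclidean space $\R^{m+1}$ with distortion $O(2^m)$. It
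remains to apply Dvoretzky's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
The diameter of $M_m$ is at most $\sqrt m+1\le m$. Let $M$ be the disjoint
union of a point $o$ and the spaces $M_m$, $m=10,12,\dots$. On $M_m$ we use
the metric $2^{-m}d_m/m$. For $x\in M_m$ and $x'\in M_{m'}$ with $m\ne m'$ we
put
\[
d(x,o)=2^{-m},\qquad d(x,x')=2^{-m}+2^{-m'} .
\]
This makes $M$ a compact metric space.

The implication (c)$\Rightarrow$(b) is trivial. The implication
(b)$\Rightarrow$(a) follows from \eqref{E:LowerFinal}, which holds for every
space with the \RNP, because $M$ contains a rescaled copy of each $M_m$.

Assume (a). Choose $e\in X$ and $e^*\in X^*$ with $\|e\|=\|e^*\|=e^*(e)=1$.
The space $\ker e^*$ does not have the \RNP. So there are maps
$\Phi_m:M_m\to\ker e^*$, each vanishing at some point, with
\[
d_m(x,x')\le\|\Phi_m(x)-\Phi_m(x')\|\le10^9d_m(x,x').
\]
Define $\Psi(o)=0$ and $\Psi(x)=2^{-m}(e+\Phi_m(x)/m)$ for $x\in M_m$. On each
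$M_m$ this map multiplies distances by factors between $1$ and $10^9$. For
$x\in M_m$ and $x'\in M_{m'}$ with $m\ne m'$, applying $e^*$ for the lower
bound, we get
\[
\tfrac35d(x,x')\le|2^{-m}-2^{-m'}|\le\|\Psi(x)-\Psi(x')\|\le(1+10^9)d(x,x').
\]
The same bounds hold for pairs containing $o$. Thus (c) holds with
$C=2\cdot10^9$.
\end{proof}

\end{document}
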